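\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,enumitem,natbib,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of the optimum convergence rate for kernel regression in infinite dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chowdhury and Chaudhuri found the optimum convergence rate of kernel regression estimates with a covariate in a metric space and a parameter in a type 2 Banach space. We give a short, self-contained proof of their upper and lower bounds. One anti-concentration estimate and the triangle inequality give the lower bound for all bandwidth sequences at once, and an explicit bandwidth attains it. No central limit theorem, exponential tail bound or division into bandwidth regimes is needed, and the lower bound holds with probability arbitrarily close to one. We also show that their upper bound fails for certain non-integer small ball exponents, and we give the correct rate for those exponents.

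\medskip
\textit{Keywords:} Anti-concentration, Bias variance decomposition, Mean square error, Optimal bandwidth, Small ball probability
\end{abstract}

\section{Introduction}

Let $(\X_1,\Y_1),\ldots,(\X_n,\Y_n)$ be independent copies of a covariate and response pair $(\X,\Y)$, from which a feature $\Theta(\x)$ of the law of $\Y$ given $\X=\x$ is to be estimated. For a conditional mean of smoothness $\beta$ on $\mathbb{R}^q$, the best rate is $n^{-\beta/(2\beta+q)}$ \citep{stone}. In an infinite dimensional space, small balls around $\x$ contain far fewer observations, and the rate depends on how fast their probabilities decay.

For real responses and functional covariates, asymptotic normality of kernel estimates was obtained by \cite{masry}, \cite{fmv} and \cite{szw}, and minimax bounds by \cite{mas}, \cite{cr} and \cite{meister}. \cite{cc}, henceforth CC, treated Banach space valued parameters that need not be conditional means. Their main result, Theorems 5 and 7 in the arXiv numbering, is that the best rate over all choices of bandwidth is $(m^{-1}(\log n))^\beta$, where $m$ is the exponent of the small ball probability.

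For the upper bound, CC control the denominator of the estimate by Bernstein's inequality and then analyze the stationary points of a risk bound. For the lower bound, they approximate the random bias by a deterministic one and prove a central limit theorem for the variance term. They then treat under-smoothing, over-smoothing and balanced bandwidths in three separate lemmas, and join these by a subsequence argument. We know of no other proof in this generality.

We show that none of these steps is necessary. The numerator of the leading error term is a sum $S_n$ of independent random elements, and only the observations near $\x$, about $k_n$ in number, contribute to it. With high probability, $S_n$ is within $O(\sqrt{k_n})$ of its mean, while its norm is at least a small multiple of $\sqrt{k_n}$. By the triangle inequality, its norm is then also at least a small multiple of $\|\E S_n\|$. Thus the bias and the noise cannot cancel, whatever their relative sizes. This gives the exact order of the error for every bandwidth, and each half of the main result follows in a few lines.

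One qualification is needed. CC introduce a certain small ball exponent $t_3>1$ as an integer, but do not repeat this restriction in their theorems. We prove their lower bound for all real $t_3>1$. We prove their upper bound in all cases except a range with $1<t_3<2$, where we show that it is false and supply the correct rate.

Sections \ref{s:kernel} and \ref{s:decomp} set out the model and the exact order of the error. The optimum rate is stated in Section \ref{s:rate} and discussed in Section \ref{s:remarks}. Section \ref{s:proofs} contains all the proofs.

\section{Kernel estimates}\label{s:kernel}

The setting is that of CC. The covariate takes values in a complete separable metric space $(\mathcal{C},d)$, the response takes values in a measurable space $\mathcal{R}$, and $\x\in\mathcal{C}$ is fixed. The parameter $\Theta(\x)$ belongs to a separable Banach space $\mathcal{B}$ of type 2. This means that, for some constant $c_{\mathcal{B}}$,
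\begin{equation}\label{e:type}
\E\Big\|\sum_{i=1}^n U_i\Big\|^2\le c_{\mathcal{B}}\sum_{i=1}^n\E\|U_i\|^2
\end{equation}
whenever $U_1,\ldots,U_n$ are independent, centered and square integrable in $\mathcal{B}$.

Write $\phi(\x,h)=\PP[d(\x,\X)\le h]$. For a kernel $K$ and a bandwidth $h_n>0$, put
\[
K_i=K\big(d(\x,\X_i)/h_n\big),\qquad D_n=\sum_{i=1}^nK_i,\qquad W_i=\frac{K_i}{D_n},\qquad k_n=n\phi(\x,h_n).
\]
We call the closed ball with center $\x$ and radius $h_n$ the \emph{window}, so that $k_n$ is the expected number of covariates in the window. A kernel estimate $\widehat\Theta_n(\x)$ is computed from the responses $\Y_i$ with the weights $W_i$. The assumptions are as follows.
\begin{enumerate}[label=A(\roman*)]
\item There are $0<l\le L<\infty$ with $l\le K\le L$ on $[0,1]$, and $K=0$ elsewhere.
\item $h_n\to0$ and $k_n\to\infty$.
\end{enumerate}

\section{Bias-variance decomposition}\label{s:decomp}

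Let $F:\mathcal{C}\to\mathcal{G}$ and $G:\mathcal{R}\to\mathcal{G}$ be maps into a separable Banach space $\mathcal{G}$, and let $\mathbb{L}_\x:\mathcal{G}\to\mathcal{B}$ be bounded and linear. Put
\[
b(\z)=\mathbb{L}_\x\big(F(\z)-F(\x)\big),\qquad
\varepsilon_i=\mathbb{L}_\x\big(G(\Y_i)-\E[G(\Y_i)\mid\X_i]\big).
\]
The estimates studied are those of the form
\begin{equation}\label{e:decomp}
\widehat\Theta_n(\x)-\Theta(\x)=B_n+V_n+R_n,\qquad
B_n=\sum_{i=1}^nW_i\,b(\X_i),\quad V_n=\sum_{i=1}^nW_i\,\varepsilon_i .
\end{equation}
When the window contains no covariate, $B_n+V_n$ may be assigned any fixed value in $\mathcal{B}$. Let
\[
\Delta_n=\big\|\widehat\Theta_n(\x)-\Theta(\x)\big\|,\qquad
\delta_n=\max\big\{h_n^\beta,\;k_n^{-1/2}\big\},
\]
where $\beta>0$ is the exponent in the first of the following conditions.
\begin{enumerate}[label=B(\roman*)]
\item $\|F(\z)-F(\x)\|\le b_F\,d(\x,\z)^\beta$ for a constant $b_F$ and all $\z$ near $\x$.
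\item For some $\nu>2$, the function $\z\mapsto\E\big[\|G(\Y)-\E[G(\Y)\mid\X]\|^\nu\mid\X=\z\big]$ is bounded near $\x$.
\item $\|R_n\|=o_\PP(\delta_n)$ along every bandwidth sequence satisfying A(ii).
\end{enumerate}
The examples in CC include conditional means, for which $R_n=0$, smooth functions of conditional means, and local likelihood estimates.

For the lower bound, neither the bias nor the noise should be degenerate.
\begin{enumerate}[label=C(\roman*)]
\item The element $\tilde B_n=\E[K_1b(\X_1)]/\E K_1$ satisfies $\|\tilde B_n\|\ge b_1h_n^\beta$ for some $b_1>0$ and all large $n$.
\item There are $f\in\mathcal{B}^*$ with $\|f\|=1$ and $\sigma>0$ such that $v(\z)=\E[f(\varepsilon_1)^2\mid\X_1=\z]\ge\sigma^2$ for all $\z$ near $\x$.
\end{enumerate}
In place of C(ii), CC assume that $\mathcal{B}$ has a Schauder basis, and that some coordinate of $\varepsilon_1$ has a conditional variance that is continuous and positive at $\x$. Normalizing that coordinate functional gives C(ii).

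\subsection{Asymptotic behavior of the error}

The following theorem contains all the probability needed for the main result. It makes no assumption on the form of $\phi$.

\begin{theorem}\label{t:order}
Assume A(i), A(ii) and B(i)--B(iii).
\begin{enumerate}[label=(\alph*)]
\item $\Delta_n=O_\PP(\delta_n)$. If $\E\|R_n\|^2=O(\delta_n^2)$, then also $\E\Delta_n^2=O(\delta_n^2)$.
\item If C(i) and C(ii) hold, then $\displaystyle\lim_{c\to0^+}\liminf_{n\to\infty}\PP[\Delta_n>c\,\delta_n]=1$.
\end{enumerate}
\end{theorem}

\subsection{The small ball probability function}

To express the rate in terms of $n$, CC assume that for all small $h>0$,
\begin{equation}\label{e:ball}
C_1h^{t_1}e^{-m(h)}\le\phi(\x,h)\le C_3h^{t_4}e^{-(C_4/C_2)m(h)},
\qquad m(h)=C_2\,h^{-t_2}\Big(\log\frac1h\Big)^{t_3},
\end{equation}
with $C_1,\ldots,C_4>0$ and $t_1,\ldots,t_4\ge0$. Their infinite dimensional case is
\begin{equation}\label{e:inf}
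t_2>0,\qquad\text{or}\qquad t_3>1\ \text{ and }\ C_2=C_4 .
\end{equation}
In their Section 3.3, the exponent $t_3$ in the second alternative is an integer; we allow it to be real. Under \eqref{e:inf}, $m$ is continuous and strictly decreasing on $(0,1)$, and $m(0^+)=\infty$. Hence
\[
r_n=m^{-1}(\log n)
\]
is defined for large $n$ and tends to $0$.

\section{Convergence rate}\label{s:rate}

The rate $r_n^\beta$ is attained by a constant multiple of the bandwidth $r_n$.

\begin{theorem}\label{t:up}
Assume A(i), B(i)--B(iii) and \eqref{e:ball}, with $t_2>0$ or $t_3\ge2$. Then the bandwidths
\[
h_n=e^{(t_1+2\beta)/C_2}\,r_n
\]
satisfy A(ii), and $\Delta_n=O_\PP(r_n^\beta)$. If $\E\|R_n\|^2=O(\delta_n^2)$, then also $\E\Delta_n^2=O(r_n^{2\beta})$.
\end{theorem}

This contains both assertions of Theorem 5 of CC for every $t_2>0$ and for every integer $t_3>1$. For real responses and $t_3=0$, bandwidths of this order were used by \cite{meister}.

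\subsection{Lower bound on the convergence rate}

No other bandwidth gives a faster rate.

\begin{theorem}\label{t:low}
Assume A(i), A(ii), B(i)--B(iii), C(i), C(ii), \eqref{e:ball} and \eqref{e:inf}. Then
\[
\lim_{c\to0^+}\liminf_{n\to\infty}\PP\big[\Delta_n>c\,r_n^\beta\big]=1 .
\]
In particular, $\liminf_{n\to\infty}r_n^{-2\beta}\,\E\Delta_n^2>0$.
\end{theorem}

Theorem 7 of CC is the weaker statement that the lower limit of this probability is positive for some $c>0$.

\subsection{Non-integer exponents}

The only part of \eqref{e:inf} not covered by Theorem \ref{t:up} is
\begin{equation}\label{e:exc}
t_2=0,\qquad 1<t_3<2,\qquad C_2=C_4 .
\end{equation}
Here the optimum rate is different. It is given by the familiar balancing bandwidth \citep[see][]{gaiffas,mas}
\[
\rho_n=\inf\{h>0:\ nh^{2\beta}\phi(\x,h)\ge1\}.
\]

\begin{theorem}\label{t:exc}
Assume \eqref{e:ball} and \eqref{e:exc}. Under their respective conditions A, B and C, the conclusions of Theorem \ref{t:up} (now for $h_n=\rho_n$) and of Theorem \ref{t:low} hold with $\rho_n$ in place of $r_n$. Moreover, $\rho_n/r_n\to\infty$.
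\end{theorem}

\begin{example}
Let $1<t_3<2$, $\mathcal{C}=\ell_2$ and $\x=\mathbf{0}$, and let $\X$ satisfy $\PP[\|\X\|\le h]=\exp[-(\log(1/h))^{t_3}]$ for $0<h<1$. Let $\Y$ be $\|\X\|^\beta$ plus independent standard normal noise. Estimate the conditional mean by the average response in the window. Then $R_n=0$, and A(i), B(i)--B(iii) and C(ii) hold. So does C(i), because
\[
\tilde B_n\ge\Big(\frac{h_n}{2}\Big)^\beta\Big[1-\frac{\phi(\x,h_n/2)}{\phi(\x,h_n)}\Big]
\]
and the ratio in brackets tends to $0$. By Theorem \ref{t:exc}, $\Delta_n/r_n^\beta\to\infty$ in probability for every bandwidth sequence satisfying A(ii).
\end{example}

Thus Theorem 5 of CC is false if it is read as including \eqref{e:exc}. Its proof infers $h_n=O(r_n)$ from $m(h_n)/\log n\to1$, an implication that requires $t_2>0$. Theorem \ref{t:up} shows that the conclusion is nevertheless correct when $t_2=0$ and $t_3\ge2$.

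\section{Concluding remarks}\label{s:remarks}

As in CC, optimality here refers to the choice of bandwidth for a kernel estimate. We have not revisited their results on asymptotic normality, the comparison of particular bandwidths, or adaptive selection.

Several ingredients of the proof are known. Theorem \ref{t:order}(a) is the usual conditioning argument for local averages \citep[Chapters 4 and 5]{gkkw}, with \eqref{e:type} in place of the additivity of variances. Lemma \ref{l:anti} uses the method of \cite{esseen}, which bounds a concentration probability by an integral of the characteristic function. Looking at the noise through one linear functional is an idea of CC, and the inequality $r_n=O(h_n)$, reproved below, is their Theorem 6. The simplification comes from the non-cancellation step \eqref{e:key}, which treats all bandwidths together and needs only the first moment of the denominator, and from the explicit bandwidth in Theorem \ref{t:up}.

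\section{Proofs and mathematical details}\label{s:proofs}

Throughout, $n$ is large, and $C$ denotes a constant that does not depend on $n$ and may change from line to line. By Jensen's inequality we may take $2<\nu\le3$ in B(ii). Since $h_n\to0$, for all $\z$ in the window we have
\begin{equation}\label{e:local}
\|b(\z)\|\le Ch_n^\beta,\qquad \E[\varepsilon_1\mid\X_1=\z]=0,\qquad
\E\big[\|\varepsilon_1\|^2+\|\varepsilon_1\|^\nu\mid\X_1=\z\big]\le C.
\end{equation}
Define the independent and identically distributed elements $Z_i=K_i\,(b(\X_i)+\varepsilon_i)$, and let
\[
S_n=\sum_{i=1}^nZ_i=D_n\,(B_n+V_n).
\]

\subsection{Proofs of theorems}

\begin{proof}[Proof of Theorem \ref{t:order}]
(a) Let $N$ be the number of covariates in the window. If $N\ge1$, then $\|B_n\|\le Ch_n^\beta$ and $\sum_iW_i^2\le\max_iW_i\le L/(lN)$. Given the covariates, the $W_i\varepsilon_i$ are independent and centered. So \eqref{e:type} and \eqref{e:local} give
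\[
\E\big[\|B_n+V_n\|^2\mid\X_1,\ldots,\X_n\big]\le C\Big(h_n^{2\beta}+\frac1{N+1}\Big),
\]
and this also holds when $N=0$. As $N$ is binomial with parameters $n$ and $p=\phi(\x,h_n)$,
\[
\E\frac1{N+1}=\int_0^1(1-p+ps)^n\,ds\le\frac1{(n+1)p}\le\frac1{k_n}.
\]
Hence $\E\|B_n+V_n\|^2=O(\delta_n^2)$, and both assertions follow from \eqref{e:decomp} and the assumptions on $R_n$.

(b) We have $lk_n\le\E D_n\le Lk_n$ and $\E S_n=(\E D_n)\tilde B_n$. Also, by \eqref{e:type} and \eqref{e:local},
\[
\E\|S_n-\E S_n\|^2\le4c_{\mathcal{B}}\,n\,\E\|Z_1\|^2\le Ck_n .
\]
Fix $\eta>0$. By Lemma \ref{l:anti} below and Markov's inequality, there is $M>0$ such that, for all large $n$, the inequalities
\[
\sqrt{k_n}\le M\|S_n\|,\qquad \|S_n-\E S_n\|\le M\sqrt{k_n},\qquad D_n\le Mk_n
\]
hold together with probability at least $1-\eta$. On this event, C(i) and the triangle inequality give
\begin{equation}\label{e:key}
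l\,b_1k_nh_n^\beta\le\|\E S_n\|\le\|S_n\|+M\sqrt{k_n}\le(1+M^2)\|S_n\| .
\end{equation}
With $M'=\max\{M,(1+M^2)/(lb_1)\}$, it follows that
\[
\delta_n=\frac{\max\{k_nh_n^\beta,\sqrt{k_n}\}}{k_n}\le\frac{M'\|S_n\|}{k_n}\le MM'\,\|B_n+V_n\| .
\]
Since $\|R_n\|=o_\PP(\delta_n)$, we get $\liminf_n\PP[\Delta_n>c\,\delta_n]\ge1-\eta$ for every $0<c<1/(MM')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:up}]
Let $g(u)=m(e^{-u})=C_2e^{t_2u}u^{t_3}$. Since $t_2>0$ or $t_3\ge2$, we have $g'(u)\ge C_2u$ for large $u$. Put $a=(t_1+2\beta)/C_2$ and $u_n=\log(1/h_n)$, which tends to infinity. Then
\[
\log n-m(h_n)=g(u_n+a)-g(u_n)\ge aC_2u_n=(t_1+2\beta)\log(1/h_n).
\]
The left inequality in \eqref{e:ball} now gives $k_n\ge C_1h_n^{-2\beta}$. Hence A(ii) holds and $\delta_n=O(h_n^\beta)=O(r_n^\beta)$. Apply Theorem \ref{t:order}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
By \eqref{e:inf}, there is $A\ge1$ with $A^{-t_2}\le C_4/C_2$. For large $n$ we have $Ah_n<1$ and $k_n\ge C_3$, so the right inequality in \eqref{e:ball} gives
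\[
m(Ah_n)\le A^{-t_2}m(h_n)\le(C_4/C_2)\,m(h_n)\le\log n=m(r_n).
\]
Hence $\delta_n\ge h_n^\beta\ge(r_n/A)^\beta$. Apply Theorem \ref{t:order}(b). The last assertion follows from $\E\Delta_n^2\ge c^2r_n^{2\beta}\,\PP[\Delta_n>c\,r_n^\beta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exc}]
The function $\phi(\x,\cdot)$ is positive, nondecreasing and right continuous on $(0,\infty)$. So $0<\rho_n\to0$ and $n\phi(\x,\rho_n)\ge\rho_n^{-2\beta}$. Thus $h_n=\rho_n$ satisfies A(ii) and has $\delta_n=\rho_n^\beta$. For an arbitrary $h_n$, the radius $h=\delta_n^{1/\beta}\ge h_n$ satisfies $nh^{2\beta}\phi(\x,h)\ge\delta_n^2k_n\ge1$, so $\delta_n\ge\rho_n^\beta$. Theorem \ref{t:order} now gives the first assertion.

Next, fix $a>0$, and put $h=e^ar_n$ and $u=\log(1/h)$. By \eqref{e:ball} and \eqref{e:exc},
\[
\log\big[nh^{2\beta}\phi(\x,h)\big]\le\log C_3+C_2\big[(u+a)^{t_3}-u^{t_3}\big]-2\beta u\longrightarrow-\infty ,
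\]
because $t_3<2$. So $\rho_n\ge e^ar_n$ for large $n$, and $a$ was arbitrary.
\end{proof}

\subsection{Result required to prove Theorem \ref{t:order}}

\begin{lemma}\label{l:anti}
Assume A(i), A(ii), B(ii) and C(ii), and let $\kappa=l^2\sigma^2/4$. For every $c>0$,
\[
\limsup_{n\to\infty}\PP\big[\|S_n\|\le c\sqrt{k_n}\big]\le c\sqrt{\pi/\kappa}.
\]
\end{lemma}

\begin{proof}
Taylor's formula gives $|e^{\ii y}-1-\ii y+y^2/2|\le\min\{y^2,|y|^3\}\le|y|^\nu$ for real $y$. On the window, $\sigma^2\le v(\z)\le C$. So by the moment bounds in \eqref{e:local}, there is a constant $s_0>0$ such that, for $|s|\le s_0$ and $\z$ in the window,
\[
\big|\E[e^{\ii sf(\varepsilon_1)}\mid\X_1=\z]\big|\le1-\frac{s^2v(\z)}2+C|s|^\nu\le1-\frac{\sigma^2s^2}4 .
\]
Given $\X_1$, both $K_1$ and $b(\X_1)$ are constants, and the term $K_1b(\X_1)$ in $Z_1$ contributes only a factor of modulus one to the characteristic function. Also $K_1=0$ outside the window. Hence, for $|s|\le s_0/L$,
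\[
\big|\E e^{\ii sf(Z_1)}\big|\le1-\frac{\sigma^2s^2}4\,\E K_1^2\le e^{-\kappa s^2\phi(\x,h_n)} .
\]
By independence, the characteristic function $\psi_n$ of $\xi_n=f(S_n)/\sqrt{k_n}$ satisfies $|\psi_n(s)|\le e^{-\kappa s^2}$ for $|s|\le s_n$, where $s_n=s_0\sqrt{k_n}/L\to\infty$. Markov's inequality and the Fourier transform of the Gaussian density now give
\begin{align*}
\PP[|\xi_n|\le c]\le\sqrt e\;\E e^{-\xi_n^2/(2c^2)}
&=c\sqrt{\frac e{2\pi}}\int_{\mathbb{R}}\psi_n(s)\,e^{-c^2s^2/2}\,ds\\
&\le c\int_{\mathbb{R}}e^{-\kappa s^2}ds+c\int_{|s|>s_n}e^{-c^2s^2/2}\,ds
=c\sqrt{\pi/\kappa}+o(1).
\end{align*}
Since $|f(S_n)|\le\|S_n\|$, the lemma follows.
\end{proof}

\end{document}
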